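\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\CCost}{C-Cost}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}

\title{On the topological rank of full groups of aperiodic measure-preserving equivalence relations}
\author{Claude}
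\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Le Maître's formula for the topological rank of the full group of an aperiodic pmp equivalence relation, with no ergodicity assumption. The explicit models used in earlier proofs are replaced by a counting argument: a small fraction of the levels of a tall Rokhlin tower can be permuted in more ways than there are names of columns. The same argument shows that every aperiodic transformation belongs to a pair of topological generators of its full group, which answers a question of Le Maître.
\end{abstract}

\tableofcontents

\section{Introduction}

A measure-preserving action of a countable group on a standard probability space $(X,\mu)$ can be studied through its orbits alone. What is left of the action is then a probability measure-preserving (\textbf{pmp}) equivalence relation $\RR$. Much is lost in this way, since all ergodic $\mathbb Z$-actions give the same relation \cite{Dye59}. On the other hand, a free action of a free group still remembers the rank of the group. Gaboriau \cite{Gab00} proved this by computing Levitt's \textbf{cost} \cite{Lev95}, which measures how many edges per point are needed to connect the classes of $\RR$.

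Another way of counting generators comes from the \textbf{full group} $[\RR]$, made of those $T\in\Aut(X,\mu)$ which keep almost every point in its class. It is a Polish group for the metric $d_u(S,T)=\mu(\{x:S(x)\neq T(x)\})$. Kechris \cite{Kec10} asked for its \textbf{topological rank} $t([\RR])$, the least size of a set generating a dense subgroup. After work of Kittrell and Tsankov \cite{KT10} and of Matui \cite{Mat13}, the ergodic case was settled by Le Maître \cite{LM14}, who found that $t([\RR])=\lfloor\Cost(\RR)\rfloor+1$.

\subsection{The topological rank formula}

In general the cost has to be replaced by the conditional cost, an invariant function $\CCost(\RR):X\to[0,+\infty]$ whose definition is recalled in Section \ref{sec:cost}. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Le Maître \cite[Thm.~1.4]{LM16}}]\label{thm:main}
Every aperiodic pmp equivalence relation $\RR$ satisfies
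\[t([\RR])=\esssup_{x\in X}\,\lfloor\CCost(\RR)(x)\rfloor+1.\]
\end{thm}

The main difficulty is to find an aperiodic $T$ and an element $V$ of small support which topologically generate the full group of the orbit relation $\RR_T$ of $T$. Earlier proofs do this in a specially chosen model, and then carry the model into $\RR$ by Dye's structure theory. In \cite[Sec.~4]{LM16}, $T$ is the product of an identity map and the odometer, and $V$ is an infinite product of iterated square roots of transpositions, tuned against bounds on word lengths. Marks \cite{Mar16} has a shorter argument, which treats in turn one irrational rotation, finitely many independent rotations, and a generic continuous family of rotations.

Here $T$ is arbitrary, and one perturbation inside one Rokhlin tower does the work. No model, ergodic decomposition or estimate on word lengths is needed. Suppose that we want to approximate the involution exchanging a set $A$ with $T(A)$. A column of height $h$ can meet $A$ in at most $2^h$ ways, whereas its lowest $\eta h$ points can be permuted in superexponentially many ways, however small $\eta$ is. So an element of tiny support can record how each column meets $A$. Since the alternating group is simple, a single word turns this record into the desired involution, up to a small error.

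To pass from $\RR_T$ to $\RR$ we follow the plan of \cite{LM14,LM16}: slide a graphing along $T$ until it forms cycles, and multiply one of these by $V$. This part also gets shorter. All powers of our $V$ work as well as $V$ does, so the periods of the cycles need not be odd, and separating $V$ from a cycle is immediate. The lemma on pre-cycles \cite[Prop.~10]{LM14} is replaced by a one-line conjugation identity.

\subsection{Completing a transformation to a generating pair}

Because $T$ is arbitrary, we get the following statement at no extra expense.

\begin{thm}\label{thm:pair}
For every aperiodic $T\in\Aut(X,\mu)$, the elements $V\in[\RR_T]$ such that $\la T,V\ra$ is dense in $[\RR_T]$ form a dense $G_\delta$ subset of $[\RR_T]$.
\end{thm}

This answers \cite[Question~1.9]{LM16}. A positive answer for rank one transformations is reported there, with Bernoulli shifts given as a case where the method seems to fail.

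Several ingredients are borrowed. Asking that all powers of $V$ work, and obtaining $V$ by Baire category, comes from the evanescent pairs that Carderi, Gaboriau and Le Maître built for the odometer \cite[Sec.~4]{CGL23}. Conjugates of a cycle on consecutive levels of a tower are used in \cite[Sec.~7]{LM21}, and the separation of disjoint cycles of coprime orders already appears in \cite{LM14}. Lemma \ref{lem:simple} is a form of a theorem of Maurer and Rhodes \cite{MR65}. As far as we know, the recording of columns by permutations is new in this context. Sections \ref{sec:cond} and \ref{sec:inv} contain known facts due to Dye, Gaboriau, and Kittrell and Tsankov. Earlier proofs rely on them too, and we prove them so that the whole argument can be checked here.

\subsection{Notation and background}

Sets and maps are Borel, and null sets are neglected. Inequalities between functions, including strict ones, hold at almost every point. A relation or a transformation is \textbf{aperiodic} if all its classes or orbits are infinite. We write $[[\RR]]$ for the set of bijections between subsets of $X$ whose graph lies in $\RR$; they preserve $\mu$. A \textbf{graphing} is a countable family $\Phi$ in $[[\RR]]$. Its \textbf{edges} are the pairs $(\varphi,x)$ with $\varphi\in\Phi$ and $x\in\dom\varphi$, such an edge joining $x$ to $\varphi(x)$. It \textbf{generates} $\RR$ if the connected components of this graph are the $\RR$-classes.

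Apart from the completeness and separability of $([\RR],d_u)$, we take the following standard facts for granted (see \cite{KM04,Kec10}).
\begin{itemize}
\item (Feldman--Moore) $\RR$ is the union of the graphs of countably many elements of $[\RR]$.
\item (Rokhlin) If $T$ is aperiodic, $h\geq1$ and $\epsilon>0$, there is a \textbf{tower} of height $h$, that is, a family of disjoint \textbf{levels} $B,T(B),\dots,T^{h-1}(B)$, whose union has measure greater than $1-\epsilon$. Its \textbf{columns} are the sets $\{x,\dots,T^{h-1}(x)\}$ for $x$ in the \textbf{base} $B$. By closing up columns, and discarding long finite orbits, one sees that the elements of finite order are dense in any full group.
\item (Separation) If finitely many maps $f_i:D\to X$ take pairwise distinct values at every point, then $D$ has a countable partition into sets $D'$ whose images $f_i(D')$ are pairwise disjoint. This holds because countably many sets separate the points of $X$.
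\end{itemize}

\section{Conditional measure and conditional cost}\label{sec:cond}

\subsection{Comparing and cutting sets}

The \textbf{conditional measure} $\mu_\RR(A)$ of a set $A$ is the conditional expectation of its characteristic function with respect to the $\sigma$-algebra of $\RR$-invariant sets. It is countably additive and preserved by $[[\RR]]$, and the set where $\mu_\RR(A)>0$ is the saturation of $A$. We abbreviate $\mu_{\RR_T}$ to $\mu_T$.

\begin{lem}[Maharam, Dye \cite{Dye59}]\label{lem:cut}
Let $\RR$ be an aperiodic pmp equivalence relation.
\begin{enumerate}[(i)]
\item If $\mu_\RR(A)=\mu_\RR(B)$, some element of $[[\RR]]$ maps $A$ onto $B$.
\item Every invariant function $f$ with $0\leq f\leq\mu_\RR(A)$ is the conditional measure of a subset of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $\RR$ minus the diagonal by the graphs of $\varphi_1,\varphi_2,\ldots\in[[\RR]]$, each with disjoint domain and range.

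(i) Using the identity on $A\cap B$, we may assume that $A$ and $B$ are disjoint. At step $k$, match $x\in A$ with $\varphi_k(x)\in B$ whenever both are still unmatched. The leftover parts of $A$ and $B$ have the same conditional measure, hence the same saturation. No class meets both, so they are null.

(ii) Run the same procedure on pairs of points of $A$. The leftover meets each class at most once, so it is null by aperiodicity. Thus $A$ splits into two halves of equal conditional measure. Iterating, we get disjoint sets $A_k\subseteq A$, $k\geq 1$, with $\mu_\RR(A_k)=2^{-k}\mu_\RR(A)$. Write $f=\sum_k e_k2^{-k}\mu_\RR(A)$ with invariant digits $e_k:X\to\{0,1\}$, and take $\bigcup_k (A_k\cap\{e_k=1\})$.
\end{proof}

\subsection{A transformation with the same invariant sets}

\begin{lem}[Dye \cite{Dye59}]\label{lem:dye}
If $\RR$ is aperiodic, there is an aperiodic $T\in[\RR]$ with the same invariant sets as $\RR$. In particular $\mu_T=\mu_\RR$.
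\end{lem}

\begin{proof}
Let $(B_k)_{k\geq0}$ list a countable dense subset of the measure algebra, each member infinitely often. We define $T$ in stages. At stage $k$ the space $X$ is a tower of height $2^k$, with $T$ defined off the top level. Let $f_k^B(x)$ be the proportion of the column of $x$ that lies in a set $B$.

To reach stage $k+1$, put $f=f_k^{B_k}$, and let $v(x)$ be the least value of $f$ such that the part of the base where $f$ is at most this value has conditional measure at least $2^{-k-1}$ at $x$. The function $v$ is invariant. By Lemma \ref{lem:cut}, we can split the base into two halves of equal conditional measure, with $f\leq v$ on the first and $f\geq v$ on the second, and then extend $T$ within $[[\RR]]$ by stacking the columns over the second half on those over the first. In the limit we get an aperiodic $T\in[\RR]$.

If $a\leq f_k^B\leq b$ for $\RR$-invariant functions $a$ and $b$, the same bounds hold for $f_{k+1}^B$. When $B=B_k$ they improve to $(a+v)/2$ and $(b+v)/2$, which halves their difference. They also bound $\mu_T(B)$, since this is the conditional expectation of $f_k^B$ on the $T$-invariant sets. So $\mu_T(B)$ is $\RR$-invariant for each $B$ in our list, and by density for every $B$. When $B$ is $T$-invariant, this says that $B$ is $\RR$-invariant.
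\end{proof}

\subsection{Conditional cost and induction}\label{sec:cost}

For a graphing $\Phi$ put $\CCost(\Phi)=\sum_{\varphi\in\Phi}\mu_\RR(\dom\varphi)$. The \textbf{conditional cost} $\CCost(\RR)$ is the essential infimum of these functions over the graphings that generate $\RR$. It is the pointwise infimum of countably many of them. Gluing graphings along invariant sets, we see that if $\CCost(\RR)<n+1$, then $\CCost(\Phi)<n+1$ for a single generating graphing $\Phi$.

\begin{lem}[{Gaboriau \cite[Lem.~II.8]{Gab00}}]\label{lem:ind}
Suppose that $\Phi$ generates $\RR$ and that $\mu_\RR(Y)>0$. Then the restriction of $\RR$ to $Y$ is generated by a graphing $\Psi$ with
\[\CCost(\Psi)=\CCost(\Phi)-1+\mu_\RR(Y).\]
\end{lem}

\begin{proof}
For each $x\notin Y$, select measurably an edge joining $x$ to a point closer to $Y$ in the graph of $\Phi$. No edge is selected twice, so the selected edges have conditional cost $1-\mu_\RR(Y)$. Following them gives a retraction $\pi:X\to Y$, which agrees with an element of $[[\RR]]$ on each piece of a countable partition of $X$. Delete the selected edges, and cut the remaining maps into countably many maps $\varphi$ whose domain and range each lie in one piece. The maps $\pi(x)\mapsto\pi(\varphi(x))$ form a graphing $\Psi$ with the stated conditional cost, and $\pi$ turns $\Phi$-paths between points of $Y$ into $\Psi$-paths.
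\end{proof}

\section{Involutions in full groups}\label{sec:inv}

Let $\varphi\in[[\RR]]$, and let $A\subseteq\dom\varphi$ be disjoint from $\varphi(A)$. The involution $I_{\varphi,A}$ which exchanges $x$ and $\varphi(x)$ for $x\in A$, and fixes all other points, is called a \textbf{swap} of $\varphi$.

\begin{lem}[{Kittrell--Tsankov \cite[Sec.~4]{KT10}}]\label{lem:swap}
If $\Phi$ generates $\RR$, the swaps of the elements of $\Phi$ topologically generate $[\RR]$.
\end{lem}

\begin{proof}
Let $G$ be the closed group they generate, and call $\varphi\in[[\RR]]$ \emph{good} if all its swaps lie in $G$. The identity is good, and so are restrictions and inverses of good maps. A map which is good on each piece of a countable partition of its domain is good, because its swaps are convergent products of swaps of the pieces.

If $\varphi$ and $\psi$ are good, so is $\psi\varphi$. Indeed, where two of the points $x$, $\varphi(x)$, $\psi\varphi(x)$ coincide, $\psi\varphi$ agrees with $\psi$, $\varphi$ or the identity. The rest of its domain splits into countably many sets $D$ with $D$, $\varphi(D)$, $\psi\varphi(D)$ disjoint, and for $A\subseteq D$ we have
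\[I_{\psi\varphi,A}=I_{\psi,\varphi(A)}\,I_{\varphi,A}\,I_{\psi,\varphi(A)}.\]

Every element of $[\RR]$ is piecewise a word in $\Phi$, hence good. An involution is a swap of itself, so $G$ contains all involutions. An element of finite order is a product of two involutions (two reflections of each orbit), and such elements are dense.
\end{proof}

\section{Two topological generators for \texorpdfstring{$[\RR_T]$}{[RT]}}

This section is the core of the proof. It establishes the following result.

\begin{thm}\label{thm:core}
Let $T\in\Aut(X,\mu)$ be aperiodic and let $\delta>0$ be a $T$-invariant function. Let $\VV_0$ be the set of $V\in[\RR_T]$ of finite order with $\mu_T(\supp V)<\delta$, and let $\VV$ be its closure. Then
\[\{V\in\VV:\ \la T,V^m\ra\text{ is dense in }[\RR_T]\text{ for all }m\geq1\}\]
is a dense $G_\delta$ in $\VV$. In particular, it contains some $V$ with $\mu_T(\supp V)\leq\delta$.
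\end{thm}

For $\delta=2$ we have $\VV=[\RR_T]$. This gives Theorem \ref{thm:pair}, as the set considered there is clearly a $G_\delta$.

\subsection{Powers of a finite simple group}

\begin{lem}[{cf.\ \cite{MR65}}]\label{lem:simple}
Let $S$ be a finite non-abelian simple group, $N$ a finite set and $w:N\to S$ an injective map. Then $w$ and the constant maps generate the group $S^N$.
\end{lem}

\begin{proof}
Let $H$ be the group they generate, and fix $a\in N$. Among the $u\in H$ with $u(a)\neq1$, choose one of minimal support. Suppose that $u(b)\neq1$ for some $b\neq a$. The element $v=w(b)\inv w$ of $H$ is trivial at $b$ but not at $a$. The conjugates of $v(a)$ generate $S$, whose center is trivial. So after conjugating $v$ by a constant we may assume that $v(a)$ does not commute with $u(a)$. Then $[u,v]$ is nontrivial at $a$ and has smaller support than $u$, a contradiction. Hence $u$ is supported on $\{a\}$, and its conjugates by constants generate the factor of $S^N$ indexed by $a$.
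\end{proof}

\subsection{Recording columns by permutations}

\begin{prop}\label{prop:dense}
Let $A$ be disjoint from $T(A)$, let $m\geq1$ and let $\epsilon>0$. The set of $V\in\VV$ such that $d_u(\gamma,I_{T,A})<\epsilon$ for some $\gamma\in\la T,V^m\ra$ is open and dense in $\VV$.
\end{prop}

\begin{proof}
The set is open because words are continuous. For density, fix $V_0\in\VV_0$, of order $M$ say. For all small enough $\eta\in(0,1)$, the $T$-invariant set
\[Z=\{\mu_T(\supp V_0)+\eta<\delta\}\]
has measure greater than $1-\epsilon/2$. For any such $\eta$, we find $V$ in our set with $d_u(V,V_0)\leq M\eta$.

\medskip\noindent\emph{The tower.}
Fix distinct odd primes $p$ and $q$ which do not divide $mM$. The integer $\ell=\lfloor(\eta h-p)/q\rfloor$ grows linearly with $h$, so we can choose $h\geq5$ with
\[\ell!\geq2^h\qquad\text{and}\qquad 3/h<\epsilon/2.\]
Take a tower of height $h$ inside $Z$, with base $B$ and total measure greater than $1-\epsilon/2$. Let $N$ be the set of subsets of $\{0,\dots,h-1\}$, and define the \textbf{name} of $x\in B$ to be $\{j<h:T^j(x)\in A\}\in N$.

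Let $\Alt_h$ be the alternating group on $\{0,\dots,h-1\}$. An element $\sigma\in\Alt_h^N$ gives $\hat\sigma\in[\RR_T]$, which is the identity off the tower and permutes each column according to its name:
\[\hat\sigma(T^j(x))=T^{\sigma(a)(j)}(x)\qquad\text{if }x\in B\text{ has name }a\text{ and }0\leq j<h.\]
The map $\sigma\mapsto\hat\sigma$ is a homomorphism.

\medskip\noindent\emph{The perturbation.}
Let $c\in\Alt_h^N$ be the constant map with value $(0\ 1\ \cdots\ p-1)$. The set $\{p,\dots,p+q\ell-1\}$ carries at least $\ell!$ products of $\ell$ disjoint $q$-cycles: fix one, mark a point on each of its cycles, and conjugate by the permutations of the marked points. Since $\ell!\geq|N|$, there is an \emph{injective} map $w:N\to\Alt_h$ whose values are such products.

Both $\hat c$ and $\hat w$ are supported in the union $W$ of the lowest $p+q\ell\leq\eta h$ levels. We have $\mu_T(W)\leq\eta$ on $Z$ and $\mu_T(W)=0$ elsewhere. Let $V_1$ be the identity on the $V_0$-orbits which meet $W$, and equal to $V_0$ on the others. Put
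\[V=V_1\,\hat c\,\hat w.\]
Then $d_u(V,V_0)\leq M\mu(W)\leq M\eta$. The three factors have disjoint supports and finite orders, and $\supp V\subseteq\supp V_0\cup W$, so $V\in\VV_0$.

\medskip\noindent\emph{The word.}
We have $V^{mM}=\hat c^{\,mM}\hat w^{\,mM}$. By the choice of $p$ and $q$, both $\hat c$ and $\hat w$ are powers of this element, so they belong to $\Gamma=\la T,V^m\ra$. Next, $T\hat cT\inv$ acts on every column as $c'=(1\ 2\ \cdots\ p)$, and
\[c'\,c\,(c')^{-2}=(0\ 2\ 1).\]
Conjugating by powers of $T$, we obtain in $\Gamma$ all the constant $3$-cycles on three consecutive levels, and these generate $\Alt_h$. By Lemma \ref{lem:simple}, $\Gamma$ contains $\hat\sigma$ for \emph{every} $\sigma\in\Alt_h^N$.

Now let $\sigma(a)$ be the product of the transpositions $(j\ \ j+1)$ for $j\in a\setminus\{h-1\}$, multiplied on the right by $(0\ 1)$ if this is needed to make it even. For the names which occur, these transpositions are disjoint, because $A\cap T(A)=\emptyset$. So $\hat\sigma$ agrees with $I_{T,A}$ on the levels $2,\dots,h-2$, and $d_u(\hat\sigma,I_{T,A})<\epsilon/2+3/h<\epsilon$.
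\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Intersect the sets given by Proposition \ref{prop:dense} over all $m\geq1$, all rational $\epsilon>0$, and all $A$ in a countable family which is dense among the sets disjoint from their image under $T$. By Baire's theorem we get a dense $G_\delta$ in $\VV$. As $I_{T,A}$ depends continuously on $A$, it consists of the $V$ such that each $\overline{\la T,V^m\ra}$ contains all swaps of $T$. By Lemma \ref{lem:swap}, this is the set in the statement. Finally, $\VV$ contains the identity, and the inequality $\mu_T(\supp V)\leq\delta$ passes to limits.
\end{proof}

\section{Computing the topological rank}

Let $\RR$ be aperiodic. We prove Theorem \ref{thm:main} by showing, for every integer $n\geq0$, that $t([\RR])\leq n$ implies $\CCost(\RR)<n$, and that $\CCost(\RR)<n+1$ implies $t([\RR])\leq n+1$. This also covers the case where the two sides of the formula are infinite.

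\subsection{The lower bound}

This is Miller's argument (see \cite[Cor.~4.12]{KT10}), into which we have written the needed case of \cite[Prop.~I.11]{Gab00}.

Suppose that $T_1,\dots,T_n$ generate a dense subgroup $\Gamma$ of $[\RR]$. Every element of $[\RR]$ is a $d_u$-limit of elements of $\Gamma$, hence preserves almost every $\Gamma$-orbit. So the $T_i$ form a graphing which generates $\RR$ and has conditional cost $n$.

Assume that the invariant set $Z=\{\CCost(\RR)\geq n\}$ is not null. By Lemma \ref{lem:cut}, some involution in $[\RR]$ moves a non-null part of $Z$ and fixes another non-null part. Any close enough element of $\Gamma$ does the same. Thus some nonempty reduced word $s_k\cdots s_1$ in the $T_i^{\pm1}$ fixes a non-null subset of $Z$. Take such a word with $k$ minimal. For almost every $x\in Z$ which it fixes, the points $s_j\cdots s_1(x)$, $0\leq j<k$, are distinct, since otherwise a proper subword would contradict minimality. By separation, there is a non-null set $A$ of such points whose images $s_j\cdots s_1(A)$, $0\leq j<k$, are disjoint.

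The word therefore traces pairwise disjoint cycles from the points of $A$. (They are loops if $k=1$. If $k=2$, their two edges are distinct because the word is reduced.) Deleting the first edge of each cycle leaves a generating graphing of conditional cost $n-\mu_\RR(A)$. This contradicts the definition of $Z$.

\subsection{The upper bound}

Suppose that $\CCost(\RR)<n+1$. Take a generating graphing $\Phi$ with $\CCost(\Phi)<n+1$, and take $T$ as in Lemma \ref{lem:dye}. Since $\mu_T=\mu_\RR$, a set of positive conditional measure meets every $T$-orbit. By Lemma \ref{lem:cut}, there is a set $Y$ with $0<\mu_\RR(Y)<n+1-\CCost(\Phi)$. Lemma \ref{lem:ind} then gives a graphing $\Psi$ such that
\[\CCost(\Psi)<n\qquad\text{and}\qquad\{T\}\cup\Psi\text{ generates }\RR.\]
In particular $n\geq1$. Choose an invariant integer-valued function $r\geq2$ so large that
\[f:=\frac{\CCost(\Psi)}{n(r-1)}\leq\frac1{r+1}.\]
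By Theorem \ref{thm:core}, there is $V\in[\RR_T]$ such that $\mu_\RR(\supp V)\leq1/(r+1)$ and $\la T,V^m\ra$ is dense in $[\RR_T]$ for all $m\geq1$.

We now rearrange $\Psi$ into $n$ periodic transformations, working separately on each invariant set where $r$ is constant. By Lemma \ref{lem:cut}(ii), there are disjoint sets $A_1,\dots,A_r$ outside $\supp V$, each of conditional measure $f$. By the same lemma we can cut every map of $\Psi$ into $n(r-1)$ pieces of equal conditional measure. This splits $\Psi$ into graphings $\Psi_{i,j}$ of conditional cost $f$, where $1\leq i\leq n$ and $1\leq j<r$.

For each pair $(i,j)$, partition both $A_j$ and $A_{j+1}$ into sets of conditional measures $\mu_\RR(\dom\psi)$, indexed by $\psi\in\Psi_{i,j}$. By Lemma \ref{lem:cut}(i) \emph{applied to $\RR_T$}, we can compose each $\psi$ on both sides with elements of $[[\RR_T]]$, so that it maps its piece of $A_j$ onto its piece of $A_{j+1}$. This does not change the relation generated together with $T$, and the new maps glue to a bijection $\theta_{i,j}:A_j\to A_{j+1}$. Let $U_i$ be equal to $\theta_{i,j}$ on $A_j$ for $j<r$, to $(\theta_{i,r-1}\cdots\theta_{i,1})\inv$ on $A_r$, and to the identity elsewhere. We obtain $U_1,\dots,U_n\in[\RR]$ such that:
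\begin{enumerate}[(a)]
\item $T,U_1,\dots,U_n$ generate $\RR$;
\item $U_i^{r(x)}(x)=x$ for all $x$, and $\supp U_i$ is disjoint from $\supp V$;
\item $\mu_\RR(\supp U_i)\leq r/(r+1)<1$, so $U_i$ has a fixed point in every $T$-orbit.
\end{enumerate}

\begin{claim}
The closed group $G$ generated by $T,\,U_1V,\,U_2,\dots,U_n$ is $[\RR]$.
\end{claim}

\begin{proof}
By (b), the elements $(U_1V)^{k!}$ and $V^{k!}$ agree on the invariant set $\{r\leq k\}$. So every element of $\la T,V^{k!}\ra$ agrees on this set with an element of $G$. As $\la T,V^{k!}\ra$ is dense in $[\RR_T]$ and $\mu(\{r\leq k\})\to1$, the group $G$ contains $[\RR_T]$. It then contains $V$, hence $U_1$.

Put $T_i=U_iTU_i\inv$. Then $G$ contains $U_i[\RR_T]U_i\inv=[\RR_{T_i}]$, so it contains all swaps of $T,T_1,\dots,T_n$. Given $x\in X$, use (c) to find $j$ such that $U_i$ fixes $T^j(x)$. Then
\[T_i^{-j}T^j(x)=U_iT^{-j}U_i\inv T^j(x)=U_i(x).\]
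By (a), it follows that $T,T_1,\dots,T_n$ generate $\RR$, and Lemma \ref{lem:swap} gives $G=[\RR]$.
\end{proof}

Thus $t([\RR])\leq n+1$, which completes the proof of Theorem \ref{thm:main}.

\end{document}
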